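# The Decidability Frontier of Timed Communicating Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timed communicating automata are dense-time timed automata that exchange clock-carrying messages over unbounded FIFO channels. Clemente (2018) stated that their non-emptiness problem is decidable exactly for polyforest topologies with at most one channel with inequality tests per polytree. We show that this fails already for one channel, and that the frontier depends on the direction of the tests. Lower bounds on message clocks, even relative to clocks of the receiver, can be allowed on all channels. Deadlines and emptiness tests can be added on one channel per polytree, and the resulting problem is Ackermann-complete. For a single channel, the problem is undecidable if message clocks can be compared with the receiver's clocks in both directions, and PSPACE-complete otherwise. We classify all assignments of these tests to channels, except for one kind of two-channel component.

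## 1 Introduction

A system of *timed communicating automata* (TCA) consists of timed automata [2] linked by unbounded FIFO channels [10, 5, 1, 4]. Messages carry clocks, which the sender initialises and the receiver tests. The *non-emptiness problem* asks whether all processes can reach their final locations with empty channels. Even without time, it is decidable only if the topology is a *polyforest*, that is, has no undirected cycle. The components of a polyforest are *polytrees*.

The most general result we know of is the main theorem of [4]. It states that non-emptiness is decidable precisely for polyforests in which each polytree has at most one channel with inequality tests. We show that inequality tests come in several kinds, which behave differently. Let $z$ be a message clock and $y$ a local clock of the receiver. We label a channel with the tests that its receiver may use:

| Label | Permitted tests | Meaning |
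|---|---|---|
| $\mathsf D$ | $z\le k$, channel emptiness | the message meets a *deadline* |
| $\mathsf O$ | $z-y\ge k$ | the message is *older* than $y$ |
| $\mathsf Y$ | $z-y\le k$ | the message is *younger* than $y$ |

Everything else is allowed on every channel. This includes lower bounds $z\ge k$, comparisons between message clocks, modular and fractional constraints, and all send constraints. Since $y$ can be reset just before a reception, we assume that $\mathsf Y$ always comes with $\mathsf D$.

**Theorem 1.** *Consider a topology in which every channel labelled $\mathsf Y$ is also labelled $\mathsf O$. Non-emptiness is decidable if and only if the topology is a polyforest, no channel is labelled $\mathsf Y$, and each polytree has at most one channel labelled $\mathsf D$. When a topology satisfying these three conditions is part of the input, the problem is Ackermann-complete.*

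The hypothesis holds whenever the constraints allowed on a channel are closed under negation, as in [4]. Theorem 1 enlarges the decidable class claimed there, since any number of channels may have inequality tests, provided these are lower bounds. It also corrects that claim, since two-sided comparisons with a local clock must be excluded. For emptiness tests, it extends to dense time the discrete-time characterisation of [5, Theorem 3].

For one channel we obtain a dichotomy.

**Theorem 2.** *Over the topology $p\to q$, non-emptiness is undecidable if the channel is labelled both $\mathsf O$ and $\mathsf Y$. For every other labelling it is PSPACE-complete.*

An EXPTIME bound was given in [1] for discrete time and without the tests $\mathsf O,\mathsf Y$. Theorem 3 below removes the hypothesis of Theorem 1, except for one kind of component, which we leave open.

**Technical contribution.** We translate TCA to *counter automata with timers*. A counter holds the delay on a channel. A timer is a copy of a counter that follows its decrements and ignores its increments. The translation preserves the direction of every test. Lower bounds on timers can be simulated by ordinary counters. Upper bounds cannot in general, but with a single counter we can replace them by a condition on loops. Both kinds together allow exact multiplication of a delay.

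**Related work.** Our translation follows the plan of [4], from which we take the use of quantifier elimination for message clocks and the order abstraction of fractional parts. Letting receivers run ahead of senders, with the gap kept in a counter, comes from [10, 5]. Rendezvous scheduling comes from [14, 9]. Delays encode counters in the undecidability proofs of [1], where one channel is shown undecidable when the processes share a clock; see also [7]. We use local clocks only. Lemma 7 adapts the hill-cutting argument of [16].

## 2 Preliminaries

We write $\lfloor a\rfloor$ and $\{a\}$ for the integral and fractional parts of $a\in\mathbb Q$, and $[C]\in\{0,1\}$ for the truth value of $C$.

**Clock constraints.** Clocks take values in $\mathbb Q_{\ge0}$. Let $x,x'$ be clocks or the constant $0$, and let ${\sim}\in\{<,\le,\ge,>\}$. There are three kinds of atoms:

- *inequalities* $x-x'\sim k$ and $\lfloor x\rfloor-\lfloor x'\rfloor\sim k$;
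- *modular atoms* $\lfloor x-x'\rfloor\equiv_d k$ and $\lfloor x\rfloor-\lfloor x'\rfloor\equiv_d k$, and their negations;
- *order atoms* $\{x\}\sim\{x'\}$.

Constraints are built from atoms with $\wedge$ and $\vee$. Constants are integers written in binary. This covers the classical, integral and fractional clocks of [4].

**Timed communicating automata.** A topology is a directed graph whose nodes are processes and whose edges $pq$ are labelled channels. Each channel has finitely many messages and message clocks. Each process is a finite automaton with local clocks, whose transitions may:

- test a constraint on local clocks, or reset a local clock;
- send a message, choosing values for its clocks that satisfy a constraint over these and the local clocks;
- receive a specified message from the head of a channel, subject to a constraint over its clocks and the local clocks;
- test that an incoming channel is empty.

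Labels restrict only emptiness tests and those inequalities in receive constraints that contain exactly one message clock. Strict and integral variants are classified as in the table above.

**Semantics.** Transitions take no time. A delay increases all clocks equally, including those of messages in transit. An *accepting run* leads from the initial to the final locations, with empty channels and all local clocks zero at both ends. Its *duration* is the sum of its delays.

In the syntax of [4], this means that every location has an `elapse` self-loop. A location without one can be simulated with an extra clock. We exclude `elapse` transitions that change location. They let processes synchronise on individual delays, and two distinguishable synchronous delays already make an untimed channel undecidable [5].

**Known results.** A VASS is an automaton with nonnegative counters that can be incremented and decremented, and that are zero at the start and at the end. We use the following facts.

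1. Non-emptiness of untimed systems is undecidable over every topology that is not a polyforest [14, 11].
2. VASS reachability is Ackermann-hard [6, 12]. If one counter may be tested for zero, it remains decidable [15, 3] and lies in the class Ackermann [8].
3. Non-emptiness of timed automata is PSPACE-hard [2].

## 3 Main result

A polytree is *exceptional* if it has exactly two channels, one labelled $\{\mathsf D,\mathsf Y\}$ and the other unlabelled.

**Theorem 3.** *For a topology with no exceptional component, non-emptiness is decidable if and only if it is a polyforest in which every polytree either*

*(a) has no channel labelled $\mathsf Y$ and at most one labelled $\mathsf D$, or*

*(b) has a single channel, which is not labelled $\mathsf O$.*

Under the hypothesis of Theorem 1, no component is exceptional and (b) implies (a). So Theorem 3 contains the characterisation in Theorem 1. We do not know whether exceptional polytrees are decidable.

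**Remark (the statement in [4]).** The main theorem of [4] implies that $p\to q$ is decidable with arbitrary constraints. Case (i) below refutes this, using only the send constraint $z=0$ and the receive constraint $z=y$. Section 4 of [4] replaces such an equality by agreement up to the maximal constant and modulo a fixed number. This step is unsound, because exact equality of two large clocks matters.

**Schedules.** A *schedule* for a polytree is a finite automaton whose transitions prescribe a waiting time in $\mathbb N$ for each process. We implement it as a TCA in which every process guesses an accepting path, one transition at a time. For a transition $e$, the process waits as prescribed. It then receives $e$ on all incoming channels and sends $e$, with one clock $z=0$, on all outgoing channels. After the last transition it resets its clocks and stops.

In an accepting run all processes follow the same path. Let $\tau_p(j)$ be the total waiting time of $p$ on its first $j$ transitions. The path is executable exactly when $\tau_p(j)\le\tau_q(j)$ for all channels $pq$ and all $j$, and all processes finish at the same time. (Simultaneous steps are ordered first by $j$, then along the channels.) If $q$ last reset $y$ just after step $j'$, then on receiving message $j$ from $p$ it sees
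$$z=\tau_q(j)-\tau_p(j),\qquad z-y=\tau_q(j')-\tau_p(j).\tag{1}$$

*Proof of the "only if" direction.* By the first known result, we may assume that the topology is a polyforest. Take a polytree satisfying neither (a) nor (b), and let all other processes idle. One of the following cases applies. In each we designate some channels as *shifting* or *alternating*.

- (i) A channel is labelled $\mathsf O$ and $\mathsf Y$. It is shifting.
- (ii) One channel is labelled $\mathsf Y$ and another $\mathsf O$. Both are shifting.
- (iii) One channel is labelled $\mathsf Y$ and there are two others. The first is shifting and the other two are alternating.
- (iv) Two channels are labelled $\mathsf D$. Both are alternating.

Indeed, without $\mathsf Y$ we are in case (iv). With $\mathsf Y$, one channel gives (i) and three or more give (iii). Two channels give (i), (ii) or (iv), since the polytree is not exceptional.

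Encode the counters of a two-counter machine as $2^{a}3^{b}$. This gives a machine with one register, initially $1$, and instructions $(G,\rho)$, where $G\subseteq\{0,\dots,5\}$ and $\rho\in\{1,2,3,\frac12,\frac13\}$. An instruction checks that the register modulo $6$ lies in $G$ and multiplies it by $\rho$. The guards make all divisions exact. Halting is undecidable for such machines [13].

Consider a path $(G_k,\rho_k)_{0\le k<L}$ from the initial to the halting state, and put $\rho_k=1$ for $k\ge L$. Define
$$v_0=1,\qquad v_{k+1}=\rho_kv_k,\qquad \sigma_k=\sum_{l<k}v_l .$$

Since the component is a tree, there is a map $\lambda$ from processes to $\{0,1,2\}$ such that $\lambda(q)-\lambda(p)$ is $1$ on shifting channels $pq$ and $0$ on all others. If there are alternating channels $c_0,c_1$, choose maps $\varepsilon_0,\varepsilon_1$ into $\{-1,0,1\}$ such that $\varepsilon_i(q)-\varepsilon_i(p)$ is $1$ on $c_i$ and $0$ on all other channels. In case (iii), choose them to vanish at both ends of the shifting channel. In cases (i) and (ii), put $\varepsilon_i=0$. Indices of $c$ and $\varepsilon$ are read modulo $2$.

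Process $p$ is meant to begin instruction $k$ at time
$$\theta_p(k)=6+360\,\sigma_{k+\lambda(p)}+6\,\varepsilon_k(p)\,v_k .$$
We have $\theta_p(k+1)-\theta_p(k)=v_k\,w_p(k)$, where
$$w_p(k)=360\,\frac{v_{k+\lambda(p)}}{v_k}+6\bigl(\rho_k\,\varepsilon_{k+1}(p)-\varepsilon_k(p)\bigr).$$
This is an integer, it is at least $40-24>0$, and it depends only on $p$, $\rho_k$, $\rho_{k+1}$ and the parity of $k$. Also $\theta_p(0)\in\mathbb N$ depends only on $p$ and $\rho_0$.

The schedule guesses the path one instruction ahead. Its first transition makes $p$ wait $\theta_p(0)$. *Round* $k$ then consists of some number $t_k\ge1$ of transitions, each making $p$ wait $w_p(k)$. The finite control checks that $t_k\bmod 6\in G_k$. After the last round, arbitrary sets of processes may repeatedly wait one unit.

We add tests on the last message of each round. On a shifting channel, the receiver tests $z-y\le0$ if the channel is labelled $\mathsf Y$, and $z-y\ge0$ if it is labelled $\mathsf O$. Here $y$ is reset at the beginning of the round. In case (iv), the receiver of $c_k$ tests $z\le0$ in round $k$.

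Suppose that every $p$ begins round $k$ at time $\theta_p(k)$. By (1), the last message of the round satisfies
$$z-y=360\,\frac{v_{k+\lambda(p)}}{v_k}\,(v_k-t_k)\ \text{ on a shifting channel } pq,\qquad z=6(v_k-t_k)\ \text{ on } c_k .$$
A $\mathsf Y$-test or a deadline forces $t_k\ge v_k$. An $\mathsf O$-test, or the fact that $z\ge0$ on $c_k$, forces $t_k\le v_k$. Each of the four cases provides both bounds. By induction, $t_k=v_k$ for all $k$, so the path is a halting computation.

Conversely, given a halting computation, take $t_k=v_k$. All tests pass. Channel delays are nonnegative at round boundaries and vary linearly in between. At the end, the processes with the least local time repeatedly wait one unit, until all can finish together. ∎

**Plan.** Section 4 eliminates message clocks and Section 5 eliminates channel contents. Sections 6 and 7 analyse counter automata with timers. Section 8 translates TCA into this model and completes the proofs.

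## 4 Eliminating message clocks

Give each process $p$ its own current time $\mathit{now}_p$. The *stamp* of a clock is the current time minus its value. The stamps of $p$ are $\mathit{now}_p$ and the stamps of its local clocks.

Let $M$ be the least common multiple of all moduli. The *type* of a family of stamps records their integral parts modulo $M$, and the ordering of their fractional parts and $0$. A *bound* is a condition $\lfloor b\rfloor-\lfloor a\rfloor\le k$ or $\lfloor b\rfloor-\lfloor a\rfloor\ge k$ on stamps $a,b$.

At time $t$, let $x=t-a$ and $x'=t-b$. We have
$$\lfloor b-a\rfloor=\lfloor b\rfloor-\lfloor a\rfloor-[\{b\}<\{a\}],\qquad \{b-a\}=\{b\}-\{a\}+[\{b\}<\{a\}].$$
Hence the type of $(t,a,b)$ decides all modular and order atoms on $x,x'$. It also turns an inequality on $x-x'$ or $\lfloor x\rfloor-\lfloor x'\rfloor$ into a bound on $\lfloor b\rfloor-\lfloor a\rfloor$ *of the same direction*, changing the constant by at most $2$.

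A send and a receive of the same message on $pq$ are *compatible* if $\mathit{now}_p\le \mathit{now}_q$ and there are message stamps $\zeta_1,\dots,\zeta_l\le \mathit{now}_p$ satisfying the send constraint at $\mathit{now}_p$ and the receive constraint at $\mathit{now}_q$.

**Lemma 4.** *For a fixed type of the stamps of $p$ and $q$, compatibility is equivalent to a disjunction of conjunctions of bounds on these stamps. For stamps $a$ of $p$ and $b$ of $q$, the bounds on $\lfloor b\rfloor-\lfloor a\rfloor$ satisfy the following.*

- *If $b$ is $\mathit{now}_q$, an upper bound occurs only if $pq$ is labelled $\mathsf D$.*
- *If $b$ is the stamp of a clock, a lower bound occurs only with label $\mathsf O$, and an upper bound only with label $\mathsf Y$.*

*The disjuncts can be generated in nondeterministic polynomial time.*

*Proof.* Guess an extension of the type to $\zeta_1,\dots,\zeta_l$. By density, its fractional parts can be realised for any values of the other stamps. Guess a set of atoms whose truth makes both constraints true, and check the modular and order atoms against the type. The chosen inequalities, together with $\zeta_i\le \mathit{now}_p\le \mathit{now}_q$, become bounds.

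Write every integral part as $Ma'+r$, where the residue $r$ is given by the type. After rounding the constants, we have difference constraints on the integers $a'$, without congruences. Eliminate the $\zeta_i'$ one by one: an integer between given integer lower and upper limits exists exactly when each lower limit is at most each upper limit. Keep only the tightest constraint for each ordered pair of variables, and finally substitute back. The constants have polynomially many bits.

A resulting bound is a sum along a chain of original bounds whose inner variables are message stamps. The only direct link between $p$ and $q$ is $\mathit{now}_p\le \mathit{now}_q$, which the lemma always permits. In any other chain from $a$ to $b$, the link at $b$ bounds some $\lfloor b\rfloor-\lfloor\zeta_i\rfloor$ in the same direction as the result. That link comes from a receive test on $z_i$ if $b$ is $\mathit{now}_q$, and on $z_i-y$ if $b$ is the stamp of $y$. ∎

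## 5 Rendezvous semantics

In the *rendezvous semantics*, a configuration consists of the locations and stamps of all processes. We require $\lfloor \mathit{now}_p\rfloor\le\lfloor \mathit{now}_q\rfloor$ for every channel $pq$. A step is one of the following:

- a local test or reset;
- a delay of one process, not going beyond its next integer time, called a *tick* if it reaches that time;
- a compatible send and receive, executed together;
- an emptiness test on $pq$, allowed when $\mathit{now}_p=\mathit{now}_q$.

A run is accepting with duration $T$ if it ends in the final locations with all stamps equal to $T$.

**Lemma 5.** *Over a polytree, the standard and rendezvous semantics have accepting runs of the same durations.*

*Proof.* Take a rendezvous run and split each exchange into its send followed by its receive. Sort the steps by local time, breaking ties by their order in the run. Each process keeps its own order, and each message is sent before it is received. Consider an emptiness test on $pq$. Since $\mathit{now}_p=\mathit{now}_q$ there, the sends on $pq$ that precede it are the same before and after sorting, and all of them have been received. So we obtain a standard run.

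Conversely, take a standard run, split its delays at integer times, and project it onto the processes. For a channel $pq$, regard each matching send and receive as one step shared by $p$ and $q$. Regard each emptiness test as shared too, placing it in the sequence of $p$ where it occurs in the run. The shared steps have the same order in both sequences, and each happens at $p$ no later than at $q$.

Merge the two sequences by letting $q$ move first between consecutive shared steps, and also before the first and after the last. Then $\mathit{now}_p\le \mathit{now}_q$ holds throughout.

Combine the merged sequences along the tree, adding one leaf at a time. At each stage we have two linear orders that share exactly the steps of the leaf's neighbour and agree on them. They therefore have a common linear extension. The final order is a rendezvous run. ∎

## 6 Counter automata with timers

A *counter automaton with timers* (CAT) has a finite control, counters over $\mathbb N$, and timers over $\mathbb Z$. Each timer is attached to one counter. Besides silent steps, its operations are:

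- increment a counter $n$;
- decrement a positive counter $n$ together with all its timers;
- assign $r:=n$, where $r$ is a timer of $n$;
- test $n\ge k$, $n\le k$, $r\ge k$ or $r\le k$.

Let $K$ bound the absolute values of the constants. Initially all values are zero. An accepting run ends in a final state with all counters zero. Some transitions are marked, and the *duration* of a run is its number of marked transitions.

**Lemma 6.** *Suppose that a CAT has no test $r\le k$ and that at most one counter has tests $n\le k$. Then there is a VASS with one zero-tested counter that has the same set of durations. It can be built in time polynomial in $K$ and the size of the CAT.*

*Proof.* Replace each timer $r$ of $n$ by two counters $f,g$ and a flag, *live* or *dead*. We maintain the invariant
$$f+g=n+K,\qquad\text{and}\qquad f\le r+K\ \text{ when the flag is live}.$$
Initially $f=K$, $g=0$, and the flag is live. It may become dead at any moment.

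- An increment of $n$ increments $g$.
- A decrement of $n$ decrements $f$ if the flag is live, and either $f$ or $g$ otherwise.
- The assignment $r:=n$ moves any amount from $g$ to $f$ and makes the flag live.
- The test $r\ge k$ requires a live flag and $f\ge k+K$.

At the end we remove $K$ units in total from $f$ and $g$. The invariant is preserved, so the simulation is sound.

For completeness, empty $g$ at each assignment, and switch to dead only when a decrement finds $f=0$. Then $f=r+K$ while the flag is live. While it is dead, $r<-K$, so the simulated run cannot pass a test on $r$.

Lower bounds on counters are checked by subtracting and adding back. A test $n\le k$ subtracts some $j\le k$, tests for zero, and adds $j$ back. These auxiliary updates affect only the tested counter. ∎

## 7 One counter

Consider a CAT with one counter, whose timer tests are either all lower bounds or all upper bounds. In this section *run* means accepting run, and the duration is the number of increments.

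**Normal form.** We may assume that the operations on each timer alternate between an assignment, its *start*, and a single test, its *stop*. To arrange this, assign all timers initially. At each assignment, guess whether the value will be tested, and drop the assignment if not. Then keep a number $u\in[-K,K]$ for each timer in the control. It is decremented with the counter, but never below $-K$.

- For lower bounds, set $u=-K$ at the start and replace each test $r\ge k$ by $u:=\max(u,k)$. At the guessed last test, stop with $r\ge u$.
- For upper bounds, guess $u$ at the first test and stop with $r\le u$. Replace this and all later tests $r\le k$ by $u\le k$.

The control also records which timers are running. Let the resulting automaton $\mathcal A$ have $N$ states and $m\ge1$ timers.

The *height* $n(t)$ is the counter value at position $t$ of a run. An *interval* $I=[j,i]$ is the set of positions between a start and its stop. Write $\mathrm{inc}$ and $\mathrm{dec}$ for the numbers of increments and decrements between two positions. The value tested at the stop is
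$$\mathrm{val}(I)=n(j)-\mathrm{dec}(j,i)=n(t)-\mathrm{inc}(j,t)-\mathrm{dec}(t,i)\qquad\text{for every }t\in I.\tag{2}$$
A factor that contains no start together with its stop has at most $2m$ starts and stops.

### Lower bounds

**Lemma 7.** *Suppose that all timer tests are lower bounds, and let $V=(2m+1)(N^2+1)$. The heights in a shortest run are at most $5(2m+1)N(V+1)+5K$.*

*Proof.* Suppose that the maximal height $h$ is larger, and let $g=\lfloor h/5\rfloor$. Fix a position of height $h$, the *peak*. Let $F$ be the maximal factor around it with heights at least $h-V$. An interval is *long* if it has more than $g$ updates of the counter, and *short* otherwise. A factor is *clean* if it contains no start or stop of a long interval. A factor with at most $g$ updates contains at most $2m$ such steps.

Suppose that $F$ has more than $g$ updates. A subfactor with exactly $g$ updates contains a clean factor with at least $N(V+1)$ updates. Some pair of a state and a height repeats in it. Delete the part between the two occurrences.

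Suppose instead that $F$ has at most $g$ updates. For $h-V\le\ell\le h$, let $x_\ell$ and $y_\ell$ be the positions of height $\ell$ closest to the peak on its left and right. For all but $2m$ values $\ell<h$, both $[x_\ell,x_{\ell+1}]$ and $[y_{\ell+1},y_\ell]$ are clean, so this holds for $N^2$ consecutive values. By the pigeonhole principle there are $\ell<\ell'$ such that $[x_\ell,x_{\ell'}]$ and $[y_{\ell'},y_\ell]$ are clean cycles of the control graph. Delete both. This lowers the heights between them by $\Delta=\ell'-\ell$.

In both cases the remaining heights in $F$ are at least $h-V>K$, and heights outside $F$ do not change. So all counter tests still pass.

A long interval keeps its start and stop and gains no decrements. If its starting height was lowered, it ends beyond $F$, and so loses at least $\Delta$ decrements with the second deleted cycle. Hence its value does not decrease.

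Every other new interval is made of pieces of at most three short ones. If it avoids $F$, it is unchanged. Otherwise (2) shows that its value is at least $h-V-3g\ge K$. We have found a shorter run, a contradiction. ∎

### Upper bounds

Upper bounds can force the height to grow geometrically. We therefore search for a certificate from which a run can be recovered.

**Lemma 8.** *Suppose that all timer tests are upper bounds. Non-emptiness of $\mathcal A$ reduces to non-emptiness of a one-counter CAT without timers. Its states and constants have a number of bits polynomial in $m$, $\log N$ and $\log(K+1)$, and its transitions can be checked from those of $\mathcal A$ in polynomial space.*

*Proof.* Put
$$N'=3^mN,\quad W=(2m+1)N',\quad \Lambda=N(W+1),\quad H=K+2m\Lambda,\quad H'=H+1+W.$$
A *pre-run* is defined like a run, but its stop tests may fail. A *loop* is a closed walk of the control graph without starts, stops or tests $n\le k$. It is *positive* or *negative* according to its effect on the counter. It is *neutral* if its effect is zero and it contains a decrement. A position *carries* a loop if its state lies on that loop.

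Inserting at position $t$ a loop with $a$ increments and $b$ decrements changes $\mathrm{val}(I)$ by
$$a-b\ \text{ if $t$ precedes $I$},\qquad -b\ \text{ if }t\in I,\qquad 0\ \text{ if $t$ follows $I$}.\tag{3}$$
An insertion *helps* $I$ if it decreases $\mathrm{val}(I)$, and *hurts* $I$ if it increases it.

A position is *free* if it has height at least $\Lambda+K$ and carries a neutral loop of $\mathcal A$ of length at most $\Lambda$. This loop can be inserted there any number of times. It helps the intervals containing that position and hurts none.

**Claim 1.** *In a run of $\mathcal A$, an interval whose heights lie in $[\ell,\ell+W]$, with $\ell>H$, contains a free position.*

We may assume that the interval contains no other interval. Its value is at most $K$, so it has more than $2m\Lambda$ decrements. At most $2m-2$ starts and stops occur inside it. Hence some stretch without them has more than $\Lambda$ decrements. There are only $\Lambda$ possible pairs of a state and a height, so one of these decrements lies on a cycle in the graph of such pairs. A simple cycle through it is the required neutral loop. This proves Claim 1.

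Let $\mathcal A'$ behave like $\mathcal A$, except that it may declare a start *soft*. A soft start and its stop become silent steps. Between them, $\mathcal A'$ must witness a free position, using its state and a test $n\ge\Lambda+K$. It has at most $N'$ states, and its intervals are those not declared soft.

A run of $\mathcal A'$ yields a run of $\mathcal A$: insert enough neutral loops at the witnessed positions. Conversely, a run of $\mathcal A$ yields a *canonical* run of $\mathcal A'$, in which exactly the intervals with a free position are declared soft.

A loop of $\mathcal A'$ is *small* if its length is at most $N'$. Since $H\ge N'+\Lambda+K$, small loops can be executed from every height above $H$. A *certificate* is a pre-run of $\mathcal A'$ with disjoint *regions* $[u,v]$, $u<v$, satisfying these conditions:

- **(C1)** The heights in a region exceed $H$. Position $u$ carries a small positive loop, and $v$ carries a small negative loop.
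- **(C2)** Every interval strictly inside a region has a position carrying a small loop with an increment, and a later position carrying a small loop with a decrement.
- **(C3)** Every other interval passes its stop test and has a position of height at most $H'$.

**Claim 2.** *Every canonical run is a certificate, for a suitable choice of regions.*

Take a maximal factor with heights above $H$ that reaches $H'$. Its prefix up to the first visit to $H'$ has effect $W$ and, by Claim 1, contains no whole interval. So a stretch of this prefix without starts and stops has effect at least $N'$. Removing simple cycles from that stretch leaves fewer than $N'$ steps, so one of the cycles is positive. Let $u$ be the source position of one of its steps.

Choose $v$ in the same way after the last visit to $H'$, using a negative cycle. Doing this for every such factor gives (C1). Positions not strictly inside a region have height at most $H'$, which gives (C3).

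For (C2), it suffices to consider an interval $[j,i]$ that contains no other. We have $\mathrm{dec}(j,i)\ge n(j)-K$. Choose $t\in[j,i]$ with $\mathrm{dec}(j,t)=n(j)-K-m\Lambda$. Then
$$\mathrm{inc}(j,t)=n(t)-K-m\Lambda>m\Lambda,\qquad \mathrm{dec}(t,i)\ge m\Lambda .$$
Since $m\Lambda>(2m-1)N'$, some stretch of $[j,t]$ without starts and stops has more than $N'$ increments. Two of them leave from the same state, so one lies on a small loop. The same argument finds a decrement on a small loop in $[t,i]$. This proves Claim 2.

**Claim 3.** *Every certificate becomes a run of $\mathcal A'$ after inserting loops.*

Let $\alpha<\beta$ be positions of one region carrying small loops of effects $e>0$ and $-e'<0$. The *pump* $(\alpha,\beta)$ inserts $e'$ copies of the first loop and $e$ copies of the second. It raises the heights between $\alpha$ and $\beta$ and changes no others. Regions contain no test $n\le k$. Hence any multiset of pumps and small neutral loops can be inserted in them, and the changes to values add up.

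By (3), the pump hurts only intervals lying strictly between $\alpha$ and $\beta$. It helps an interval $J$ in each of the following cases:

- $J$ contains $\alpha$ and $\beta$;
- $J$ contains $\alpha$, and the first loop has a decrement;
- $J$ contains $\beta$, and the second loop has an increment.

We prove the following by induction on $\beta-\alpha$. *If $J$ lies strictly between the positions of a pump $(\alpha,\beta)$, then some multiset of insertions helps $J$ and hurts no interval.*

By (C2), $J$ has positions $\alpha'<\beta'$ carrying a loop $\gamma$ with an increment and a loop $\gamma'$ with a decrement. If either has effect zero, it is neutral, and we insert it. Otherwise choose a pump as follows:

- if $\gamma$ is negative, take $(\alpha,\alpha')$;
- if $\gamma'$ is positive, take $(\beta',\beta)$;
- if $\gamma$ is positive and $\gamma'$ is negative, take $(\alpha',\beta')$.

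The chosen pump helps $J$ and has a smaller span. The induction hypothesis therefore applies to every interval that it hurts. Adding enough copies of the resulting multisets cancels the damage, which completes the induction.

Now apply this to the pump $(u,v)$ of each region and to each interval strictly inside it. With enough copies of these multisets, all stop tests pass. This proves Claim 3.

Thus $\mathcal A$ has a run exactly when a certificate exists. A one-counter automaton can guess a certificate, checking (C1) and (C2) with its finite control and counter tests. For (C3), it guesses a position $t$ of the interval and tests its exact height, which is at most $H'$. It counts $\mathrm{inc}(j,t)$ and $\mathrm{dec}(t,i)$ up to $H'+K$, which by (2) decides the stop test. This takes $O(\log(H'+K))$ bits per timer. The existence of a loop of bounded length is checked by guessing it step by step. ∎

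Different polytrees must finish at the same time, so we also need the following fact, proved in the appendix.

**Lemma 9.** *If all timer tests are upper bounds, the set of durations of $\mathcal A$ is effectively ultimately periodic.*

## 8 Simulating the rendezvous semantics

**Lemma 10.** *Given a TCA over a polytree and $\iota\in\{0,1\}$, one can construct a CAT with one counter per channel whose durations are the numbers $\lfloor T\rfloor$, where $T$ is the duration of an accepting run of the TCA and $[T\in\mathbb N]=\iota$.*

*The counter and timers of a channel have tests $n\le k$, $r\ge k$ and $r\le k$ only if the channel is labelled $\mathsf D$, $\mathsf O$ and $\mathsf Y$, respectively. There are polynomially many timers. States and constants have polynomially many bits, and transitions can be checked in polynomial space.*

*Proof.* By Lemma 5, it suffices to simulate the rendezvous semantics. Let $K$ bound the absolute values of the constants in the bounds arising from local tests and from Lemma 4.

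The control stores the locations and the type of all stamps. For each two stamps of the same process, it also stores the difference of their integral parts. Values outside $[-K,K]$ are stored as $\pm\infty$. For a channel $c=pq$ and each clock $y$ of $q$, with stamp $b_y$, we maintain
$$n_c=\lfloor \mathit{now}_q\rfloor-\lfloor \mathit{now}_p\rfloor,\qquad r_{c,y}=\lfloor b_y\rfloor-\lfloor \mathit{now}_p\rfloor .$$

A tick of a process increments its incoming counters and decrements its outgoing ones. A reset of $y$ performs $r_{c,y}:=n_c$ for each incoming channel $c$. Both update the stored data accordingly. A delay that is not a tick moves $\{\mathit{now}_p\}$ upwards in the ordering. By density, every such move can be realised from any stamps of the current type.

Local tests are answered by the control. An emptiness test checks $n_c\le0$ and $\{\mathit{now}_p\}=\{\mathit{now}_q\}$.

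For an exchange on $c$, guess a disjunct from Lemma 4. Bounds within one process are answered by the control. A bound on $\lfloor b\rfloor-\lfloor a\rfloor$, with $a$ a stamp of $p$ and $b$ a stamp of $q$, falls under one of three cases.

1. If $b$ is $\mathit{now}_q$, the difference is $n_c+e$, where $e=\lfloor \mathit{now}_p\rfloor-\lfloor a\rfloor\ge0$. If $e>K$, the answer is known. Otherwise the bound is a test on $n_c$.
2. If $a$ is $\mathit{now}_p$ and $b$ is $b_y$, the bound is a test on $r_{c,y}$.
3. Otherwise $a$ and $b$ are the stamps of clocks $x$ and $y$. The difference is initially zero and changes only when $x$ or $y$ is reset. After such a reset, the automaton may guess a lower bound in $[-K,K]$ if $c$ is labelled $\mathsf O$, and an upper bound if $c$ is labelled $\mathsf Y$. It verifies the guess at once, by case 1 or 2, and stores it until the next such reset. A required bound is accepted if the stored one implies it. Guessing the tightest valid bounds loses no run.

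Each case preserves the direction of the bound. So the restrictions on tests follow from Lemma 4 and from the fact that $\mathsf Y$ comes with $\mathsf D$.

A state is final if all locations are final, all local clocks are zero, and all current times have the same fractional part, in agreement with $\iota$. When the counters are zero, the current times then coincide. We mark the ticks of one fixed process, choosing the receiver if there is a single channel. ∎

*Proof of the "if" direction of Theorem 3.* The system has an accepting run exactly when all its polytrees have accepting runs of a common duration $T$. Applying an increasing bijection of $\mathbb Q\cap[0,1)$ to the fractional parts of all times and stamps preserves integral parts and types, and hence preserves runs. A nonzero $\{T\}$ can thus be moved to $\frac12$ separately in each polytree. It remains to decide, for each $\iota$, whether the CATs of Lemma 10 have a common duration.

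A polytree of kind (a) gives a VASS with one zero-tested counter, by Lemma 6. One of kind (b) gives a finite automaton with the same durations, by Lemma 9. As in [5], run these automata one after another. They share the zero-tested counter, which is tested between consecutive phases, and their other counters are disjoint. Each phase records its duration in a fresh counter, and a final loop decrements these fresh counters simultaneously. The result is a VASS with one zero-tested counter, for which reachability is decidable. ∎

*Proof of Theorem 1.* Only the complexity remains. When all polytrees are of kind (a), the reduction above is elementary, so the upper bound follows from [8].

For hardness we simulate a VASS with one channel per counter, following [5]. To increment a counter, a schedule lets all processes on the receiver's side of its channel wait one unit. To decrement it, all processes on the sender's side wait one unit. The channel delays equal the counters, and all processes finish together exactly when the counters end at zero. ∎

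*Proof of Theorem 2.* Undecidability is case (i) in Section 3, and PSPACE-hardness holds already for one timed automaton.

If $\mathsf Y$ is absent, Lemmas 10 and 7 bound the heights in a shortest run exponentially. Running timers lie between $-K$ and this bound. A run can therefore be guessed in polynomial space. If $\mathsf O$ is absent, apply Lemmas 10 and 8, and then Lemma 7 to the resulting automaton without timers. ∎

## A Appendix

### A.1 Missing proof for Section 7

*Proof of Lemma 9.* We use the notation from the proof of Lemma 8. Runs that stay below $H'$ are described by a finite automaton, since timer values below $-K$ need not be distinguished. Their durations form an effectively ultimately periodic set.

Let $E$ be the set of durations of runs that reach $H'$, and let $\Pi=(2\Lambda^2)!$. Each pump, and each neutral loop of length at most $\Lambda$, adds between $1$ and $2\Lambda^2$ increments. This number therefore divides $\Pi$.

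We first show that $E+\Pi\subseteq E$. Take a run of maximal height $h\ge H'$. If it has a free position, insert there neutral loops with $\Pi$ increments in total. Otherwise, by Claim 1, the maximal factor around a peak with heights in $[h-W,h]$ contains no whole interval. As in Claim 2, its ascent carries a positive loop of $\mathcal A$ and its descent a negative one, both of length at most $N$. The corresponding pump hurts no interval, and we repeat it so as to add exactly $\Pi$ increments.

Next, a residue modulo $\Pi$ occurs in $E$ exactly when some certificate reaching $H'$ has a duration with that residue. One direction is Claim 2. For the other, multiply by $\Pi$ the multiset inserted in Claim 3, which hurts no interval. Then repair the soft intervals using multiples of $\Pi$ neutral loops. The resulting run still reaches $H'$ and has the same duration modulo $\Pi$. The residues that occur can thus be computed by adding a count modulo $\Pi$ to the automaton of Lemma 8.

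Finally, whether a given $d$ belongs to $E$ is decidable, because in a run of duration $d$ all values lie in $[-d,d]$. For each residue that occurs, search for its least representative $d\in E$. The set $E$ is the union of the finitely many progressions $d+\Pi\mathbb N$. ∎
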